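\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsfonts,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bd}[1]{\boldsymbol{#1}}
\newcommand{\tH}{\tilde{\boldsymbol{H}}}
\newcommand{\uH}{\underline{\boldsymbol{H}}}
\newcommand{\ux}{\underline{\boldsymbol{x}}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mT}{\mathcal{T}}

\begin{document}

\title{Degrees of Freedom of the $K$-User Interference Channel with
Reconfigurable Antennas: A $K^{2/3}$ Law for Blind Interference Alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a universal constant factor, the degrees of freedom (DoF)
region of the $K$-user interference channel with reconfigurable antennas and
no channel state information at the transmitters. Each node has one RF chain
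and follows a predetermined switching pattern, over $M$ antenna modes at a
transmitter and $N$ at a receiver. For long coherence time, the region is
within a constant factor of the set defined by $\sum_k d_k\le N$,
$\sum_k d_k^2\le M$ and $\sum_k d_k^3\le 1$. The sum DoF is therefore of order
$\min(N,\sqrt{MK},K^{2/3})$. The best previously known schemes switch only at
the receivers and reach about $\sqrt K/2$. Our result shows that no code,
linear or not, improves the order of those schemes when only the receivers
switch. It also shows that switching at both ends raises the order to
$K^{2/3}$, and that no number of modes raises it further. The converse holds
for every coherence time. The achievability combines a multidimensional
frequency domain construction with a multicast phase that resolves the
remaining interference.
\end{abstract}

\section{Introduction}

How the capacity of an interference network grows with the number of users
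depends strongly on what the transmitters know. With perfect channel state
information at the transmitters (CSIT), interference alignment gives the
$K$-user single-antenna interference channel (IC) a total of $K/2$ degrees of
freedom (DoF) \cite{caja08}. Without CSIT, and with statistically identical
links, the total falls to one \cite{hjsv12,vava12}. The same collapse occurs
when the CSIT has finite precision \cite{daja16}.

Blind interference alignment recovers part of this loss by using the pattern
of channel variation in place of the channel values. It is shown in
\cite{jafar12} that $K/2$ DoF are achievable without CSIT if the direct and
cross links happen to have suitably different coherence patterns.
Reconfigurable antennas allow the nodes to create variation on purpose. With
mode switching at the receivers, the $K\times K$ X network attains
$K^2/(2K-1)$ DoF, as it would with perfect CSIT \cite{gwj11}. With mode
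switching at a transmitter, Ke and Wang \cite{kewa10} enlarged the no-CSIT DoF
region of the two-user MIMO IC \cite{zhgu12}, and found the region as a
function of the number of modes. This leads to the question of how much of the
$K/2$ can be recovered by antenna switching in an IC with many users.

Work on this question has concentrated on linear schemes with switching at the
receivers. The sum DoF $6/5$ was obtained for three users in \cite{wang14},
and $2K/(K+2)$ for $K$ users in \cite{alis14}. Yang, Shin and Lee \cite{ysl17}
and Johnny and Aref \cite{joar20} reached about $\sqrt K/2$, and gave converse
arguments for linear schemes. Two issues remained. First, for general codes,
all the outer bounds that we know of grow linearly in $K$ when there are many
modes. Second, it was not known whether switching at the transmitters changes
the growth rate.

In this paper, we allow switching at all nodes and obtain the following
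results.
\begin{enumerate}
\item With enough modes, the sum DoF is of order $K^{2/3}$
(Theorem~\ref{thm.enough}). Switching at both ends thus beats the known
schemes by an unbounded factor, but the DoF per user still tends to zero.
\item For any numbers $M$ and $N$ of transmit and receive modes, the whole DoF
region is described, up to a universal constant factor, by three
inequalities: the sums of the first, second and third powers of the users' DoF
are at most $N$, $M$ and $1$, respectively (Theorem~\ref{thm.region}).
\item As a special case, when only the receivers switch, the order $\sqrt K$
is optimal among all codes.
\end{enumerate}
The outer bounds hold for every coherence time. The inner bounds, like those
of earlier blind schemes, require it to be long enough.

Section~\ref{sec.model} gives the model and the known results. The case of
enough antenna modes is treated in Section~\ref{sec.enough}, and the general
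case in Section~\ref{sec.limited}. Section~\ref{sec.conc} contains the
conclusions.

Notation: vectors and matrices are in boldface, and $\bd A[p,q]$ is an entry
of $\bd A$. We write $[K]=\{1,\dots,K\}$, and $\mathbb Z_a=\{0,\dots,a-1\}$
for the integers modulo $a$. A \emph{standard noise} is a vector of i.i.d.\
$\mathcal{CN}(0,1)$ entries that is independent of all variables introduced
before it. Differential entropy and mutual information are denoted by
$h(\cdot)$ and $I(\cdot\,;\cdot)$.

\section{System Model and Known Results}\label{sec.model}

\subsection{Channel Model}

There are $K$ transmitter-receiver pairs with independent messages. Each node
has a single RF chain. In slot $t$, transmitter $i$ uses an antenna mode
$q_i(t)\in[M]$ and receiver $k$ uses a mode $p_k(t)\in[N]$. The fading is
constant over blocks of $L$ slots, and slot $t$ lies in block
$\beta(t)=\lceil t/L\rceil$. Receiver $k$ observes
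\begin{align}\label{eq.model}
y_k(t)=\sum_{i=1}^K \bd H_{ki}^{(\beta(t))}[p_k(t),q_i(t)]\,x_i(t)+z_k(t),
\end{align}
where $z_k$ is standard noise and $\bd H_{ki}^{(\beta)}\in\mathbb C^{N\times
M}$. All entries of all these matrices are i.i.d. Their common distribution
has a density, is symmetric about zero, and has unit variance. Rayleigh fading
is an example. The receivers know the matrices and the transmitters know only
their distribution.

For a code of length $n$, we stack the slots and write \eqref{eq.model} as
\[
\bd y_k=\sum_{i=1}^K\tH_{ki}\bd x_i+\bd z_k ,
\]
where $\tH_{ki}$ is $n\times n$ and diagonal. The power constraint is
$\E\|\bd x_i\|^2\le nP$. A tuple $\bd d=(d_1,\dots,d_K)$ is achievable if
there are achievable rate tuples $(R_k(P))_k$ with $R_k(P)/\log P\to d_k$ as
$P\to\infty$. The DoF region $\mD$ is the closure of the set of achievable
tuples, and the sum DoF is $d_\Sigma=\max_{\bd d\in\mD}\sum_kd_k$. The
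single-user bound gives $d_k\le1$.

\subsection{Reconfigurable antennas}

As in \cite{gwj11,kewa10,ysl17,joar20}, the switching patterns $p_k(\cdot)$
and $q_i(\cdot)$ are chosen in advance, so they do not depend on the messages
or on the fading. They are part of the code and are otherwise arbitrary. The
parameters $K,M,N,L$ stay fixed as $P$ grows. Taking $M=1$ gives conventional
transmit antennas, and taking $N=1$ gives conventional receive antennas.

\subsection{Known Results}

The best known sum DoF for $M=1$ and enough receive modes is
\cite{ysl17,joar20}
\begin{align}\label{eq.known}
\max_{s\in[K]}\ \frac{Ks}{K+s(s-1)}=\Big(\frac12+o(1)\Big)\sqrt K .
\end{align}
If every transmitter has $M$ RF chains, the scheme of \cite{ysl17} gives about
$\sqrt{MK}/2$. For general codes, letting the transmitters cooperate yields
$d_\Sigma\le NK/(N+K-1)$ \cite{gwj11,luja24}. This bound exceeds $K/2$ when
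$N\ge K$.

We will use the following known property of sums of independent variables.

\begin{lemma}[\cite{kave83,madi08}]\label{lem.sum}
Let $\bd J,\bd a_1,\bd a_2,\dots$ be independent random vectors with finite
second moments, where $\bd J$ contains a standard noise as a summand. Then
\begin{align}
0\le h(\bd J+\bd a_1+\bd a_2)-h(\bd J+\bd a_2)&\le h(\bd J+\bd a_1)-h(\bd J),
\label{eq.submod}\\
h\Big(\bd J+\sum_i\bd a_i\Big)-h(\bd J)&\le\sum_i\big[h(\bd J+\bd a_i)-h(\bd
J)\big].\label{eq.subadd}
\end{align}
\end{lemma}

Indeed, \eqref{eq.submod} is the data processing inequality $0\le I(\bd
a_1;\bd J+\bd a_1+\bd a_2)\le I(\bd a_1;\bd J+\bd a_1)$, and
\eqref{eq.subadd} follows by adding one term at a time.

\section{$K$-User IC without CSIT When There Are Enough Modes}
\label{sec.enough}

This section establishes the largest order of the sum DoF that antenna
switching can provide.

\begin{theorem}[IC with Enough Antenna Modes]\label{thm.enough}
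For all $K,M,N,L$, every $\bd d\in\mD$ satisfies
\begin{align}\label{eq.cubic}
\sum_{k=1}^Kd_k^3\le72,
\end{align}
and hence $d_\Sigma\le4.2\,K^{2/3}$. Conversely, let $r=\lfloor
K^{1/3}\rfloor$. If $M\ge r$, $N\ge r^2$ and $L\ge10\,r^{2r^2}$, then
$d_\Sigma\ge r^2/9$.
\end{theorem}

\subsection{The Converse Part}\label{sec.conv}

We select a sparse random set of users and let some fictitious receivers,
which do not switch, listen to this set alone. We show that a selected user
with $d_k$ DoF must be visible to about $6/d_k$ such receivers. The bound then
follows because each of them has only one DoF. Fictitious, statistically
equivalent outputs are a standard tool when there is no CSIT
\cite{hjsv12,vava12,zhgu12}. The difficulty here is that the real receivers
follow different patterns and are not equivalent to one another.

Fix an achievable $\bd d$. A user with $d_k=0$ may be deleted, since the other
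receivers can simulate its interference. After relabeling, we thus have
\[
0<d_1\le d_2\le\dots\le d_K\le1 .
\]
Fix a code of length $n$. Let $\Omega$ collect all channel coefficients,
including the fictitious ones introduced below. \emph{In the converse proofs,
every entropy and mutual information is conditioned on $\Omega$}, and we omit
it from the notation. Define
\[
\Lambda=n\log(1+KP),\qquad I_k=I(\bd x_k;\bd y_k).
\]
Fano's inequality gives $nR_k\le I_k+o(n)$. Thus an inequality
$\sum_k\lambda_kI_k\le\lambda\Lambda+\lambda' n$, with $\lambda_k\ge0$ and
with constants that do not depend on $n$, $P$ or the code, implies
$\sum_k\lambda_kd_k\le\lambda$. We refer to this step as passing to the limit.

Let $C\subseteq[K]$ contain each user $i$ independently with probability
\[
\theta_i=d_i/4 .
\]
Entropies are computed for a fixed $C$, and $\E_C$ denotes the subsequent
average over $C$. For user $k$, split the preceding users into
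$C_k=C\cap[k-1]$ and $O_k=[k-1]\setminus C$, and define
\[
\bd J_k=\sum_{i\in O_k}\tH_{ki}\bd x_i+\bd z_k,\qquad
\ell_k=\sum_{i\in C_k}\big[h(\bd J_k+\tH_{ki}\bd x_i)-h(\bd J_k)\big].
\]
Removing independent interference cannot reduce mutual information, so
\begin{align}\label{eq.dec}
I_k\le h(\tH_{kk}\bd x_k+\bd J_k)-h(\bd J_k).
\end{align}
The quantity $\ell_k$ measures how much the selected users add to the
interference $\bd J_k$ from the unselected ones. It is small on average.

\begin{lemma}\label{lem.leak}
The variable $\ell_k$ is independent of the event $\{k\in C\}$, and
$\E_C\,\ell_k\le d_k\Lambda/3$.
\end{lemma}
\begin{IEEEproof}
The first claim holds because $\ell_k$ depends only on $C\cap[k-1]$. For
$S\subseteq[k-1]$, let $f(S)=h(\sum_{i\in S}\tH_{ki}\bd x_i+\bd z_k)-h(\bd
z_k)$. By \eqref{eq.submod}, $f$ is nondecreasing and submodular. Moreover
$f(\emptyset)=0$, and $f\le\Lambda$ by the power constraint. For $i<k$, put
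\[
\Delta_i=f(O_k\cup\{i\})-f(O_k\setminus\{i\})\ge0,
\]
which is independent of the event $\{i\in C\}$. By submodularity,
$\sum_{i\in O_k}\Delta_i\le f(O_k)\le\Lambda$. Averaging gives
$\sum_{i<k}(1-\theta_i)\E_C\Delta_i\le\Lambda$. On the other hand,
$\E_C\,\ell_k=\sum_{i<k}\theta_i\E_C\Delta_i$. The lemma follows because
$\theta_i/(1-\theta_i)\le d_i/3\le d_k/3$ for $i<k$.
\end{IEEEproof}

We now introduce the fictitious receivers $j=1,2,\dots$, each with a single
mode. Let $\bd b_{ji}^{(\beta)}\in\mathbb C^{1\times M}$ have new i.i.d.\
entries from the fading distribution. Let $\tilde{\bd B}_{ji}$ be diagonal
with $t$th entry $\bd b_{ji}^{(\beta(t))}[q_i(t)]$, and let $\bd w_j$ be
standard noises. For $0\le k\le K$, define
\[
\bd v_{k,j}=\sum_{i\in C\cap[k]}\tilde{\bd B}_{ji}\bd x_i+\bd w_j,\qquad
\bd v_k^m=(\bd v_{k,1},\dots,\bd v_{k,m}).
\]
The next lemma is the main step. It compares a switching receiver with $m$
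receivers that do not switch, and the loss does not depend on $M$, $N$ or $L$.
Its proof weakens a dependence by conditioning on a suitable number of extra
observations, a device known from \cite{mont08,rata12}.

\begin{lemma}\label{lem.key}
For every $C$, every $k\in C$ and every integer $m\ge1$,
\begin{align}\label{eq.key}
I_k\le I(\bd x_k;\bd v_k^m)+\ell_k+\frac{2\Lambda}{m+1}+n\log3 .
\end{align}
\end{lemma}
\begin{IEEEproof}
We drop the index $k$ from $\bd J_k$, $\bd v_{k,j}$ and $\bd v_k^j$. With new
standard noises $\bd z'$ and $\bd w_0$, define
\begin{align*}
\bd y&=\tH_{kk}(\bd x_k+\bd z')+\bd J,\\
\bd e&=\sum_{i\in C\cap[k]}\tH_{ki}\bd x_i+\bd w_0,\\
\bd y'&=\bd y-\bd e=\bd J-\sum_{i\in C_k}\tH_{ki}\bd x_i+(\tH_{kk}\bd z'-\bd
w_0).
\end{align*}
We bound $D_j=h(\bd y|\bd v^j)-h(\bd y'|\bd v^j)$, $0\le j\le m$, from both
sides.

\emph{Step 1: Lower bound.} The noise $\bd z'$ is independent of $(\bd
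x_k,\bd J,\bd v^j)$. Given $\Omega$, the vector $\bd J$ is independent of
$(\bd x_k,\bd v^j)$, because $O_k$ is disjoint from $C$. Together with
\eqref{eq.dec}, this gives
\begin{align*}
h(\bd y|\bd v^j)&\ge h(\tH_{kk}\bd x_k+\bd J)-I(\tH_{kk}\bd x_k+\bd J;\bd
v^j)\\
&\ge h(\bd J)+I_k-I(\bd x_k;\bd v^m).
\end{align*}
Next apply \eqref{eq.subadd} to $\bd y'$. The terms $-\tH_{ki}\bd x_i$
contribute $\ell_k$, by the symmetry of the fading distribution. By
\eqref{eq.submod}, the last term contributes at most $h(\bd z_k+\tH_{kk}\bd
z'-\bd w_0)-h(\bd z_k)\le n\log3$. Hence $h(\bd y'|\bd v^j)\le h(\bd
J)+\ell_k+n\log3$, and
\begin{align}\label{eq.Dlow}
D_j\ge I_k-I(\bd x_k;\bd v^m)-\ell_k-n\log3,\qquad 0\le j\le m.
\end{align}

\emph{Step 2: Changing $\bd y$ into $\bd y'$ one cell at a time.} A
\emph{cell} is a nonempty set of slots of the form $\{t:\beta(t)=\beta,\
p_k(t)=p\}$. The cells partition $[n]$. We number them in any order, and a
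subscript $c$ denotes restriction to cell $c$. Let
\[
F_c=\big((\bd y'_{c'})_{c'<c},\ (\bd y_{c'})_{c'>c}\big),\qquad
\Xi_c=(\bd x_{k,c}+\bd z'_c,\ \bd J_c).
\]
Since $(\bd y'_c,F_c)$ and $(\bd y_{c+1},F_{c+1})$ consist of the same
variables, telescoping gives
\begin{align}
D_j&=\sum_c\big[h(\bd y_c|F_c,\bd v^j)-h(\bd y_c-\bd e_c|F_c,\bd
v^j)\big]\nonumber\\
&\le\sum_cI(\bd y_c;\bd e_c|F_c,\bd v^j)\label{eq.hyb1}\\
&\le\sum_cI(\Xi_c;\bd e_c|F_c,\bd v^j).\label{eq.hyb2}
\end{align}
Here \eqref{eq.hyb1} follows by conditioning the second entropy on $\bd e_c$,
and \eqref{eq.hyb2} holds because $\bd y_c$ is a function of $\Xi_c$ and
$\Omega$.

\emph{Step 3: Within one cell, receiver $k$ does not switch.} Let cell $c$
correspond to $(\beta,p)$. For every $i\in C\cap[k]$, exchange row $p$ of $\bd
H_{ki}^{(\beta)}$ with $\bd b_{j+1,i}^{(\beta)}$. Also exchange $\bd w_{0,c}$
with $\bd w_{j+1,c}$. This operation preserves the joint distribution of the
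inputs, coefficients and noises, and it only permutes the entries of $\Omega$.
It leaves unchanged
\begin{itemize}
\item $F_c$, which involves only the rows and noises of other cells;
\item $\Xi_c$, which involves only coefficients of the users in $O_k$;
\item $\bd v^j$, which involves only the first $j$ fictitious receivers.
\end{itemize}
It turns $\bd e_c$ into $\bd v_{j+1,c}$. Consequently,
\begin{align}\label{eq.swap}
I(\Xi_c;\bd e_c|F_c,\bd v^j)=I(\Xi_c;\bd v_{j+1,c}|F_c,\bd v^j)\le
I(\Xi_c;\bd v_{j+1}|F_c,\bd v^j).
\end{align}

\emph{Step 4: Upper bound.} From \eqref{eq.hyb2}, \eqref{eq.swap} and the
chain rule,
\begin{align}\label{eq.Dup}
\sum_{j=0}^mD_j\le\sum_cI(\Xi_c;\bd v^{m+1}|F_c)
\le\sum_c\big[h(\Xi_c)-h(\bd z'_c,\bd z_{k,c})\big]\le2\Lambda .
\end{align}
The second inequality holds because $(\bd z'_c,\bd z_{k,c})$ is independent of
$(\bd x_1,\dots,\bd x_K,F_c,\bd v^{m+1},\Omega)$. The third holds because the
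$\Xi_c$ together have $2n$ scalar entries, whose average power is at most
$1+KP$. Averaging \eqref{eq.Dlow} over $j$ and using \eqref{eq.Dup} proves the
lemma.
\end{IEEEproof}

\begin{lemma}[Converse part of Theorem~\ref{thm.enough}]
Inequality \eqref{eq.cubic} holds, and $d_\Sigma\le4.2\,K^{2/3}$.
\end{lemma}
\begin{IEEEproof}
Let $\Gamma_k(m)=h(\bd v_k^m)-h(\bd w_1,\dots,\bd w_m)$. Then
$\Gamma_0(m)=\Gamma_k(0)=0$ and $\Gamma_k(m)\le m\Lambda$. The fictitious
receivers are exchangeable, so
\[
h(\bd v_{k,m+1}|\bd v_k^m)\le h(\bd v_{k,m+1}|\bd v_k^{m-1})=h(\bd v_{k,m}|\bd
v_k^{m-1}).
\]
Thus $\Gamma_k$ is concave and $\Gamma_k(m)/m$ is nonincreasing in $m$. The
difference $\Gamma_k(m)-\Gamma_{k-1}(m)$ equals $I(\bd x_k;\bd v_k^m)$ if
$k\in C$, and is zero otherwise.

Choose $m_k=\lfloor6/d_k\rfloor$. For $k\ge2$ we have $m_k\le m_{k-1}$, and
hence $\Gamma_{k-1}(m_k)/m_k\ge\Gamma_{k-1}(m_{k-1})/m_{k-1}$. Therefore
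\[
\sum_{k\in C}\frac{I(\bd x_k;\bd v_k^{m_k})}{m_k}
=\sum_{k=1}^K\frac{\Gamma_k(m_k)-\Gamma_{k-1}(m_k)}{m_k}
\le\frac{\Gamma_K(m_K)}{m_K}\le\Lambda .
\]
Insert \eqref{eq.key}, note that $2/(m_k+1)\le d_k/3$, and average over $C$
using Lemma~\ref{lem.leak}. The result is
\[
\sum_{k=1}^K\frac{\theta_k}{m_k}\Big(I_k-\frac{2d_k}{3}\Lambda-n\log3\Big)
\le\Lambda .
\]
Passing to the limit gives $1\ge\sum_k\theta_kd_k/(3m_k)\ge\sum_kd_k^3/72$.
Finally, H\"older's inequality gives
$\sum_kd_k\le72^{1/3}K^{2/3}\le4.2\,K^{2/3}$.
\end{IEEEproof}

\subsection{Achievability: joint switching, beamforming and nulling}

We first convert the network into several MIMO networks that do not interfere
with one another. A \emph{session} $g$ consists of a set $\mT_g$ of
transmitters, a set $\mR_g$ of receivers, and positive integers
$a_g,b_g,\nu_g$ with $a_g\le M$ and $\nu_g\le\min(b_g,N)$. In one \emph{use}
of the session, each $i\in\mT_g$ chooses a vector $\bd\sigma_i\in\mathbb
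C^{a_g}$, and each $k\in\mR_g$ obtains
\begin{align}\label{eq.use}
\sum_{i\in\mT_g}\hat{\bd H}_{ki}\bd\sigma_i+\text{noise}\ \in\mathbb
C^{\nu_g}.
\end{align}
Here $\hat{\bd H}_{ki}$ is the upper left $\nu_g\times a_g$ submatrix of the
current $\bd H_{ki}$, and the noise is Gaussian with a covariance that does
not depend on $P$.

The construction below indexes time by a product set, as in \cite{gwj11}, and
uses Fourier beamforming and nulling, as in \cite{kewa10}. A parity rule makes
switching at the two ends compatible.

\begin{lemma}\label{lem.sessions}
Consider sessions $1,\dots,G$ with pairwise disjoint receiver sets. Suppose
that the transmitter sets are also pairwise disjoint, or that all $a_g=1$. Let
$T=\prod_ga_gb_g$, and call $T$ slots within one fading block a \emph{frame}.
In two frames, with linear processing and no CSIT, every session $g$ can be
used
\begin{align}\label{eq.U}
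U_g=\frac{T}{a_gb_g}\prod_{g'\ne g}\Big(1-\frac1{a_{g'}b_{g'}}\Big)
\end{align}
times. If all $a_g=1$, one frame is enough.
\end{lemma}
\begin{IEEEproof}
Index the slots of a frame by $t=(u_g,v_g)_{g\in[G]}\in\prod_g(\mathbb
Z_{a_g}\times\mathbb Z_{b_g})$. A \emph{frequency} is an element
$\xi=(\alpha_g,\gamma_g)_{g\in[G]}$ of the same group, and its waveform is
\[
\chi_\xi(t)=\exp\Big(2\pi\sqrt{-1}\sum_g\Big(\frac{\alpha_gu_g}{a_g}
+\frac{\gamma_gv_g}{b_g}\Big)\Big).
\]
Session $g$ \emph{owns} $\xi$ if $(\alpha_g,\gamma_g)=(0,0)$ and
$(\alpha_{g'},\gamma_{g'})\ne(0,0)$ for all $g'\ne g$. It owns exactly $U_g$
frequencies. The \emph{parity} of $\xi$ is that of $|\{g:\alpha_g=0\}|$. We
use the even frequencies in one frame and the odd ones in the other. If all
$a_g=1$, then all frequencies have the same parity, and only one frame is
needed. It remains to show that each owned frequency provides one use.

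Fix a frame, and let $A_g$ be the set of frequencies of its parity that are
owned by $g$. In slot $t$, transmitter $i\in\mT_g$ selects mode $u_g+1$ and
sends
\[
\sum_{\xi\in A_g}\sigma_i(\xi,u_g)\,\chi_\xi(t),
\]
where $(\sigma_i(\xi,u))_{u\in\mathbb Z_{a_g}}$ is its input vector for the
use associated with $\xi$. If all $a_g=1$, a transmitter that belongs to
several sessions stays in mode 1 and adds these signals. Transmitters in no
session are silent. Receiver $k\in\mR_g$ selects mode $\min(v_g+1,\nu_g)$. For
each $\xi\in A_g$ and each $0\le v<\nu_g$, it computes
\begin{align}\label{eq.null}
\frac{a_gb_g}{T}\sum_{t:\,v_g=v}y_k(t)\,\overline{\chi_\xi(t)} .
\end{align}
The contribution to \eqref{eq.null} from transmitter $i\in\mT_{g'}$ and
frequency $\xi'=(\alpha'_l,\gamma'_l)_{l\in[G]}\in A_{g'}$ is
\begin{align}\label{eq.term}
\frac{a_gb_g}{T}\sum_{t:\,v_g=v}\bd
H_{ki}[v+1,u_{g'}+1]\,\sigma_i(\xi',u_{g'})\,\chi_{\xi'-\xi}(t).
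\end{align}
All coordinates of $t$ other than $v_g$ and $u_{g'}$ enter only through
$\chi_{\xi'-\xi}$. Summing over them shows that \eqref{eq.term} vanishes
unless
\begin{align}\label{eq.agree}
\xi\text{ and }\xi'\text{ agree in all coordinates other than }\gamma_g
\text{ and }\alpha_{g'}.
\end{align}

Suppose $g'=g$. Both frequencies vanish in the two exceptional coordinates, so
\eqref{eq.agree} forces $\xi'=\xi$. Then \eqref{eq.term} equals $\sum_u\bd
H_{ki}[v+1,u+1]\sigma_i(\xi,u)$, which is the term required in
\eqref{eq.use}.

Suppose $g'\ne g$ and \eqref{eq.agree} holds. Since $g'$ owns $\xi'$, we have
$\alpha'_{g'}=\gamma'_{g'}=0$, and so $\gamma_{g'}=0$. Since $g$ owns $\xi$,
it follows that $\alpha_{g'}\ne0$. All other $\alpha$ coordinates of $\xi$ and
$\xi'$ agree. Hence the two frequencies have different parities and cannot be
in the same frame. Thus the other sessions contribute nothing to
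\eqref{eq.null}.
\end{IEEEproof}

\subsection{Achievability: resolving the interference within a group}

We use two kinds of sessions, each with a size parameter $s$.
\begin{itemize}
\item In a \emph{group session}, $\mT_g=\mR_g$ is a set of $s$ users and
$a_g=\nu_g=\mu$. One use carries $\mu$ new symbols from each member, or $s\mu$
symbols in total. Each member receives only $\mu$ equations.
\item In a \emph{multicast session}, $\mR_g$ is a set of $s-1$ users, $\mT_g$
is a set of $\nu_g$ other users, and $a_g=1$. One use carries $\nu_g$ symbols,
one from each transmitter. Every receiver in $\mR_g$ can solve for all of
them, up to noise, because its $\nu_g\times\nu_g$ channel matrix is invertible
almost surely.
\end{itemize}
Each symbol is sent once in a group session, and then multicast to the $s-1$
receivers with which it interfered. Groups of users appear in
\cite{ysl17,joar20}, and blind multicast to subsets of receivers is studied in
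\cite{luja24}. A later phase that delivers symbols of common interest is
familiar from \cite{mats12}, although no feedback is involved here.

\begin{lemma}\label{lem.combine}
Partition the users into classes and assign a size $s$ to each class. Suppose
that a sequence of frames of total length $n_1$ provides uses of group and
multicast sessions, each session lying within one class and having the size of
that class. Suppose that in every class with $s\ge2$, the multicast uses carry
at least as many symbols as the group uses. Let $L$ be at least ten times every
frame length. Then the following DoF are simultaneously achievable: in a class
of $K'$ users whose group uses carry $S$ symbols, each user obtains
\[
\frac{10}{11}\cdot\frac{S}{K'n_1}.
\]
\end{lemma}
\begin{IEEEproof}
Repeat the sequence once for every permutation of the users that preserves the
classes, with the users relabeled accordingly. Every user then sends $S/K'$
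new symbols per repetition on average.

A symbol that user $i$ sends in the group $\mR\cup\{i\}$, where $i\notin\mR$,
is said to have type $(i,\mR)$. A multicast use with receiver set $\mR$ has
room for one symbol of type $(i,\mR)$ for each of its transmitters $i$. The
permutations act transitively on the types of a class. Hence all these types
have equally many symbols, and all have the same amount of room. By
assumption, the total room is at least the total number of symbols. We can
therefore deliver every symbol of type $(i,\mR)$ to all receivers in $\mR$.
Nothing needs to be delivered when $s=1$.

For each group use in which it takes part, receiver $k$ now subtracts the
symbols of the other members from \eqref{eq.use} and inverts the
$\mu\times\mu$ matrix $\hat{\bd H}_{kk}$. It obtains its own symbols plus
noise, with no remaining interference. Given the fading, the noise is Gaussian
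with an almost surely finite covariance that does not depend on $P$.

Every transmitted sample is a fixed linear combination of the transmitter's
own symbols. Gaussian symbols of variance $\kappa P$ thus meet the power
constraint for some constant $\kappa>0$. With coding over independent
repetitions of the whole scheme, each symbol supports a rate of at least
$\E\log(1+\kappa P/\eta)$, where $\eta$ is the largest eigenvalue of the noise
covariance. By Fatou's lemma, this is at least $(1-o(1))\log P$. Finally,
filling each fading block with frames of a single length uses at least a
fraction $10/11$ of its slots.
\end{IEEEproof}

\begin{lemma}[Achievability part of Theorem~\ref{thm.enough}]
If $K\ge r^3$, $M\ge r$, $N\ge r^2$ and $L\ge10\,r^{2r^2}$, then $d_\Sigma\ge
r^2/9$.
\end{lemma}
\begin{IEEEproof}
The case $r=1$ is trivial. Otherwise, take a single class of $r^3$ users with
$s=r$, and keep the other users silent. Let $G=r^2$.

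In the first phase, use $G$ disjoint group sessions with $a_g=b_g=\nu_g=r$. In
the second phase, use $G$ multicast sessions with disjoint receiver sets and
$b_g=\nu_g=r^2$. There are enough transmitters for each of these, since
$r^3-(r-1)\ge r^2$.

In both phases, $T=r^{2r^2}$ and one use carries $r^2$ symbols. By
\eqref{eq.U}, the total number of uses in each phase is $T(1-1/G)^{G-1}\ge
T/e$. The first phase takes two frames and the second takes one.
Lemma~\ref{lem.combine} gives
\[
d_\Sigma\ge\frac{10}{11}\cdot\frac{r^2}{3e}\ge\frac{r^2}{9}.
\]
\end{IEEEproof}

\subsection{Discussion}

\subsubsection{Frequency domain interpretation}
As observed in \cite{kewa10}, mode switching spreads a signal in frequency. In
Lemma~\ref{lem.sessions}, the transmitters of session $g'$ spread only along
the axis $\alpha_{g'}$, and the receivers of session $g$ only along the axis
$\gamma_g$. To leak from one session into another, a signal has to move along
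both axes, and this changes its parity. Two frames therefore separate any
number of sessions.

\subsubsection{The origin of the exponent}
Consider groups of $s$ users that each use $\mu$ modes at both ends.
Lemma~\ref{lem.sessions} needs about $\mu^2$ groups to occupy a constant
fraction of the frequencies, so $\mu$ is at most about $\sqrt{K/s}$. Up to
constants, the first phase then takes $1/(s\mu)=1/\sqrt{sK}$ slots per symbol.
The second phase takes $s/K$ slots per symbol, since each symbol must reach
$s-1$ of the $K$ receivers. The two costs balance at $s=K^{1/3}$.

\subsubsection{The loss of DoF due to lack of CSIT}
In the X network, antenna switching fully compensates for the absence of CSIT
\cite{gwj11}. By Theorem~\ref{thm.enough}, the IC still loses a factor of
order $K^{1/3}$. In particular, for large $K$, no switching pattern can
reproduce the benefit of the coherence patterns that give $K/2$ DoF in
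\cite{jafar12}.

\section{$K$-User IC without CSIT When the Number of Modes Is Limited}
\label{sec.limited}

We now allow arbitrary $M$ and $N$ and consider the whole DoF region. Define
\[
\mB=\Big\{\bd d\in\mathbb R_+^K:\ \sum_kd_k\le N,\quad\sum_kd_k^2\le
M,\quad\sum_kd_k^3\le1\Big\}.
\]

\begin{theorem}[IC with Any Number of Antenna Modes]\label{thm.region}
For all $K,M,N,L$, every $\bd d\in\mD$ satisfies
\begin{align}\label{eq.outer}
\sum_kd_k\le N,\qquad\sum_kd_k^2\le6M,\qquad\sum_kd_k^3\le72 .
\end{align}
Moreover, there is a finite $L_0=L_0(K,M,N)$ such that for all $L\ge L_0$,
\begin{align}\label{eq.sandwich}
\tfrac1{500}\,\mB\ \subseteq\ \mD\ \subseteq\ 4.2\,\mB .
\end{align}
In particular, for such $L$,
\begin{align}\label{eq.sumdof}
\frac1{500}\le\frac{d_\Sigma}{\min(N,\sqrt{MK},K^{2/3})}\le4.2 .
\end{align}
\end{theorem}

The second inclusion in \eqref{eq.sandwich} follows from \eqref{eq.outer}.
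Since $\mB$ is convex and invariant under permutations, $\sum_kd_k$ is
maximized over $\mB$ at a point with equal coordinates, and so
\eqref{eq.sandwich} implies \eqref{eq.sumdof}. In view of
Theorem~\ref{thm.enough}, it remains to prove the first two bounds in
\eqref{eq.outer} and the first inclusion in \eqref{eq.sandwich}.

\subsection{The Converse Part}

We keep the notation and conventions of Section~\ref{sec.conv}. The first
bound is the usual multiple access argument.

\begin{lemma}\label{lem.linear}
$\sum_kd_k\le N$.
\end{lemma}
\begin{IEEEproof}
Let $\hat{\bd y}\in\mathbb C^{Nn}$ be the output of a receiver that observes
all $N$ modes of receiver 1 in every slot, each with its own noise. Keeping
only mode $p_k(t)$ in slot $t$ produces a channel that is statistically
identical to that of receiver $k$. Hence $I_k\le I(\bd x_k;\hat{\bd y})$. As
the inputs are independent, $\sum_kI_k\le I(\bd x_1,\dots,\bd x_K;\hat{\bd
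y})\le N\Lambda$. Passing to the limit proves the lemma.
\end{IEEEproof}

\begin{lemma}\label{lem.quadratic}
$\sum_kd_k^2\le6M$.
\end{lemma}
\begin{IEEEproof}
Let $\ux_i\in\mathbb C^{Mn}$ list the signals on all $M$ modes of transmitter
$i$. Its $t$th block has $x_i(t)$ in position $q_i(t)$ and zeros elsewhere.
Let $\uH_{ki}$ be the $n\times Mn$ block diagonal matrix whose $t$th block is
row $p_k(t)$ of $\bd H_{ki}^{(\beta(t))}$. Then $\tH_{ki}\bd
x_i=\uH_{ki}\ux_i$, and for fixed $k$ the matrices
$\uH_{k1},\dots,\uH_{kK}$ are i.i.d.

With a standard noise $\bd w\in\mathbb C^{Mn}$, let $\bd u_k=\sum_{i\in
C\cap[k]}\ux_i+\bd w$. Then
\begin{align}\label{eq.chain}
\sum_{k\in C}I(\bd x_k;\bd u_k)=h(\bd u_K)-h(\bd u_0)\le M\Lambda .
\end{align}
Fix $k\in C$. Since $(\Omega,\bd J_k)$ is independent of $(\bd x_k,\bd u_k)$,
data processing gives
\[
I(\bd x_k;\bd u_k)\ge I(\bd x_k;\uH_{kk}\bd u_k+\bd J_k)
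=h(\uH_{kk}\bd u_k+\bd J_k)-h(\uH_{kk}\bd u_{k-1}+\bd J_k).
\]
By \eqref{eq.submod} and \eqref{eq.dec}, the first entropy on the right is at
least $h(\bd J_k)+I_k$. By Lemma~\ref{lem.sum}, the second is at most
\[
h(\bd J_k)+\sum_{i\in C_k}\big[h(\bd J_k+\uH_{kk}\ux_i)-h(\bd
J_k)\big]+n\log(1+M),
\]
where the last term bounds $h(\bd z_k+\uH_{kk}\bd w)-h(\bd z_k)$. For $i\in
C_k$, neither $\uH_{kk}$ nor $\uH_{ki}$ appears in $\bd J_k$. Exchanging these
two matrices shows that the sum over $i$ equals $\ell_k$. Thus
\[
I(\bd x_k;\bd u_k)\ge I_k-\ell_k-n\log(1+M).
\]
Substitute this in \eqref{eq.chain}, average over $C$ using
Lemma~\ref{lem.leak}, and pass to the limit. We obtain
$M\ge\sum_k\theta_k(d_k-d_k/3)=\sum_kd_k^2/6$.
\end{IEEEproof}

\subsection{Achievability}

We sort the users into classes of comparable DoF, and serve all classes at the
same time by means of Lemma~\ref{lem.sessions}.

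Let $\bd d\in\mB$, so that $d_k\le1$ for all $k$. Let $r_k\in\{1,2,4,\dots\}$
be the largest power of two not exceeding $\min(1/d_k,2K)$, with $1/0=\infty$.
Then $d_k\le1/r_k\le\max(2d_k,1/K)$. Class $r$ consists of the $K_r$ users
with $r_k=r$. All sums over $r$ below are over nonempty classes. The
definition of $\mB$ gives
\begin{align}\label{eq.moments}
\sum_r\frac{K_r}{r}\le3N,\qquad\sum_r\frac{K_r}{r^2}\le5M,\qquad
\sum_r\frac{K_r}{r^3}\le9,
\end{align}
and we also have $\sum_r1/r\le2$. For class $r$, choose the size and the
number of sessions as
\[
s_r=\min(r,\lceil K_r/2\rceil),\qquad G_r=\lfloor K_r/s_r\rfloor .
\]
These satisfy
\begin{align}\label{eq.sizes}
G_r\le\frac{K_r}{r}+2,\qquad\frac{K_r}2\le G_rs_r\le K_r,\qquad
K_r-s_r+1\ge\frac{K_r}2 .
\end{align}
We will use the following consequence of \eqref{eq.U}:
\begin{align}\label{eq.half}
\sum_g\frac1{a_gb_g}\le\frac12\quad\Longrightarrow\quad
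U_g\ge\frac{T}{2a_gb_g}\ \text{ for all }g.
\end{align}
Let $n_0$ be a positive integer for which all the numbers of frames and uses
below are integers.

\emph{First phase.} In class $r$, form $G_r$ disjoint group sessions of size
$s_r$, with
\[
a_g=\nu_g=\mu_r:=\min(r,M,N),\qquad b_g=42r .
\]
By \eqref{eq.moments} and \eqref{eq.sizes},
\[
\sum_g\frac1{a_gb_g}=\frac1{42}\sum_r\frac{G_r}{r\mu_r}
\le\frac1{42}\sum_r\Big(\frac{K_r}{r^3}+\frac{K_r}{r^2M}+\frac{K_r}{r^2N}
+\frac2r\Big)\le\frac{9+5+3+4}{42}=\frac12 .
\]
Run this phase for $168n_0$ slots. By Lemma~\ref{lem.sessions} and
\eqref{eq.half}, a session of class $r$ can be used $n_0/(r\mu_r)$ times, and
we use it exactly that often. The group uses of class $r$ then carry
\[
S_r=G_rs_rn_0/r
\]
symbols.

\emph{Second phase.} In each class with $s_r\ge2$, form $G_r$ multicast
sessions with disjoint receiver sets of size $s_r-1$, and with
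\[
\nu_g=\nu_r':=\min(N,K_r-s_r+1),\qquad b_g=14\lceil r\nu_r'/s_r\rceil .
\]
The transmitters of a session are any $\nu_r'$ users of the class outside its
receiver set. Since $s_r\le r$, we have $\nu_r'\le b_g\le28r\nu_r'/s_r$. By
\eqref{eq.moments} and \eqref{eq.sizes},
\[
\sum_g\frac1{b_g}\le\frac1{14}\sum_{r:\,s_r\ge2}\frac{K_r}{r\nu_r'}
\le\frac1{14}\sum_r\Big(\frac{K_r}{rN}+\frac2r\Big)\le\frac{3+4}{14}=\frac12 .
\]
Run this phase for $56n_0$ slots. As all $a_g=1$, the single-frame case of
Lemma~\ref{lem.sessions} applies, and each session can be used at least
$56n_0/(2b_g)\ge n_0s_r/(r\nu_r')$ times. The multicast uses of class $r$
therefore carry at least $S_r$ symbols.

We can now apply Lemma~\ref{lem.combine} with $n_1=224n_0$. A user $k$ of
class $r$ achieves
\[
\frac{10}{11}\cdot\frac{G_rs_r}{224\,rK_r}\ge\frac{10}{11}\cdot\frac1{448\,r}
\ge\frac{d_k}{500}.
\]
For given $K,M,N$, only finitely many tuples $(r_k)$ can occur. Taking $L_0$
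to be ten times the largest resulting frame length completes the proof of
Theorem~\ref{thm.region}.

\subsection{Discussion}

Theorem~\ref{thm.region} separates the roles of the two kinds of modes. If
only the transmitters switch, then $d_\Sigma=1$. If only the receivers switch,
then $d_\Sigma\le\sqrt{6K}$, so the order of \eqref{eq.known} cannot be
improved by nonlinear coding. Once the receivers have enough modes, the
transmit modes multiply the sum DoF by about $\sqrt M$, until $M$ reaches the
order $K^{1/3}$. To attain the order $K^{2/3}$, it is necessary and sufficient
that $M$ be at least of order $K^{1/3}$ and $N$ at least of order $K^{2/3}$.

The proofs of Lemmas~\ref{lem.leak}, \ref{lem.linear} and \ref{lem.quadratic}
do not use the fact that only one transmit mode is active in a slot. The first
two bounds in \eqref{eq.outer} therefore also hold when each transmitter has
$M$ antennas with separate RF chains, which is the model of \cite{ysl17}.
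Hence, for $M\le K^{1/3}$ and long coherence time, one RF chain switched among
$M$ modes gives the same order of sum DoF as $M$ RF chains. The single
transmit chain enters the converse only in \eqref{eq.Dup}, where the $\Xi_c$
have $2n$ entries regardless of $M$.

\section{Conclusions}\label{sec.conc}

We characterized, within a universal constant factor, the DoF region of the
$K$-user interference channel with reconfigurable antennas, no CSIT and long
coherence time. The sum DoF is of order $\min(N,\sqrt{MK},K^{2/3})$. With
enough modes, its order is $1$, $K^{1/2}$ or $K^{2/3}$ according to whether
the transmitters, the receivers, or both can switch. The orders are attained
by linear schemes and cannot be exceeded by any code.

We have not optimized the constants, and their exact values remain open. The
lower bound of Theorem~\ref{thm.enough} overtakes \eqref{eq.known} only at
about $10^4$ users, and it needs a coherence time that is exponential in
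$K^{2/3}\log K$. It would be useful to know what can be achieved with shorter
blocks, and whether receivers that choose their modes from the observed fading
can do better.

\end{document}
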